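\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.--}~}{\qed\par\medskip}

\begin{document}

\title{\textbf{The type II charged black hole bomb swallows its mirror}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Di Menza, Nicolas and Pellen found numerically that a charged test field grows exponentially outside a mirror set near the horizon of a charged black hole. We study this type II bomb with full back-reaction, for the spherically symmetric Einstein-Maxwell-Klein-Gordon system. The background is any subextremal de Sitter-Reissner-Nordstr\"om solution, the field has any non-zero charge and any mass, and the mirror imposes a Dirichlet condition. We prove that, if the mirror is close enough to the horizon, every perturbation that has negative energy and is small near the cosmological horizon creates a trapped sphere around the mirror. The mirror then has a finite lifetime. For a fixed mirror, such perturbations can be arbitrarily small in every $C^k$ norm. The charge and the energy extracted in the past of the mirror tend to zero as the mirror approaches the horizon.
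\end{abstract}

\tableofcontents

\section{Introduction}

A rotating or charged black hole can give energy to a particle, as R. Penrose showed in the rotating case \cite{Pe}, or to a wave, which is superradiance. W. H. Press and S. A. Teukolsky \cite{PT} turned this amplification into an instability by enclosing the hole and the field in a mirror. For charged holes, simulations with back-reaction indicate that a large amount of charge is extracted and that the system settles down to a hairy black hole. See N. Sanchis-Gual et al.\ \cite{SG}, S. Dolan, S. Ponglertsakul and E. Winstanley \cite{DPW} and, in anti-de Sitter space, P. Bosch, S. Green and L. Lehner \cite{BGL}.

L. Di Menza, J.-P. Nicolas and M. Pellen \cite{DNP} reversed the construction. In their type II bomb, the mirror hides the horizon and the field lives outside. Their simulations of the linear equation on Reissner-Nordstr\"om and de Sitter-Reissner-Nordstr\"om backgrounds show exponential growth. This is a charged counterpart of the ergoregion instability of J. L. Friedman \cite{Fr}, which G. Moschidis \cite{Mo1} proved for linear waves and E. Maggio, P. Pani and V. Ferrari \cite{MPF} studied for reflecting surfaces near a Kerr horizon. N. Siemonsen and W. East \cite{SE} simulated its saturation by self-interactions on a fixed spacetime. We know of no theorem on the outcome of either instability when the geometry is dynamical.

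It has often been argued that a surface close to a horizon cannot withstand a large flux. T.-D. Chung and H. Verlinde \cite{CV}, and S. Das and S. Mukherji \cite{DM}, found a critical flux above which a mirror in two-dimensional dilaton gravity runs away. Related arguments for compact objects, based on Vaidya metrics or the hoop conjecture, appear in \cite{CKL,Ch,AMY,SCS}. In all these works the flux is supplied from outside. In a bomb it has to be generated by the instability, and non-linear effects could stop the growth first. Moschidis \cite{Mo2} obtained trapped spheres from small data for null dust with an inner mirror in anti-de Sitter space, but there the mirror shrinks with the data.

In this article we prove that a sufficiently deep type II bomb in a de Sitter universe does not saturate. Theorem \ref{main} establishes the following for the coupled system.
\begin{itemize}
\item {\bf Non-linear instability.} The mirror is fixed and the perturbation may be arbitrarily small.
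\item {\bf Collapse.} Negative energy leads to a trapped sphere that encloses the mirror, and the world line of the mirror is incomplete.
\item {\bf Small yield.} If $\eps$ is the squared lapse at the mirror, the mass and the charge change by $O(\sqrt\eps)$ in the past of the mirror, away from the cosmological horizon.
\end{itemize}

The proof is by contradiction. Its outline, which opposes negative energy to a non-radiating late-time limit, is that of Friedman and of LaSalle's invariance principle. We use the Bondi formulation of D. Christodoulou \cite{C86}, extended to $\Lambda>0$ in \cite{CAN}, and the red-shift effect \cite{DR}. The equation for the acceleration of the mirror is the four-dimensional analogue of the one in \cite{CV}. There are two new ingredients. The first is an a priori estimate which shows that a solution that does not collapse stays small for all time. The second is a virial inequality which shows that static hair on a deep mirror never has negative energy.

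Section \ref{GAF} contains the equations. The bomb is defined and the theorem is stated in Section \ref{Bombs}. The a priori estimates are derived in Section \ref{Est}, and the late-time limit is analysed in Section \ref{Late}.

\section{Geometrical and analytical framework}\label{GAF}

\subsection{The de Sitter-Reissner-Nordstr\"om metric}

With the conventions of \cite{DNP}, the background metric is $F\d t^2-F^{-1}\d r^2-r^2\d\omega^2$, where
\[
F(r)=1-\frac{2M}{r}+\frac{Q_0^2}{r^2}-\Lambda r^2,\qquad \Lambda>0,\quad Q_0\neq0 .
\]
It is subextremal: $F$ has three simple positive zeros $r_-<r_0<r_+$. The last two are the black hole and cosmological horizons. We put
\[
w_0=(rF)'=1-\frac{Q_0^2}{r^2}-3\Lambda r^2,\qquad \kappa=-F'(r_+)>0,
\]
and note that $w_0(r_0)>0$. The scalar field $f$ has charge $q\ne0$ and mass $m\geq0$. All these parameters are fixed.

\subsection{The Einstein-Maxwell-Klein-Gordon system}

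We write a spherically symmetric metric as $4N\d u\,\d v-r^2\d\omega^2$. The gauge derivative is $D=\partial-iq\mathsf A$, with $\d\mathsf A=2NQr^{-2}\d u\wedge\d v$. Set
\[
\mu=-\frac{r_ur_v}{N},\qquad w=1-\frac{Q^2}{r^2}-3\Lambda r^2-m^2r^2|f|^2,\qquad
\cK=\frac{w-\mu}{r}+m^2r+\frac{iqQ}{r}.
\]
The Hawking mass is $r(1-\mu)/2$, and $\mu=F(r)$ on the background. The field equations (see \cite{Ko} for $\Lambda=0$) are
\begin{gather}
(r^2/2)_{uv}=-Nw,\quad\text{that is}\quad r_{uv}=-N(w-\mu)/r,\label{E1}\\
(\log N)_{uv}=-2\re(D_uf\,\overline{D_vf})+2Nr^{-2}\big(1-\mu-2Q^2/r^2\big),\label{E2}\\
D_uD_v(rf)=-N\cK f,\qquad D_vD_u(rf)=-N\overline{\cK}f,\label{E3}\\
(r_u/N)_u=-r|D_uf|^2/N,\qquad (r_v/N)_v=-r|D_vf|^2/N,\label{E4}\\
Q_u=-qr^2\im(\bar fD_uf),\qquad Q_v=qr^2\im(\bar fD_vf).\label{E5}
\end{gather}
They imply
\begin{equation}\label{E6}
(r\mu)_u=wr_u+r^2r_v|D_uf|^2/N,\qquad (r\mu)_v=wr_v+r^2r_u|D_vf|^2/N .
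\end{equation}
A sphere is \emph{trapped} if $r_u<0$ and $r_v<0$.

\subsection{Bondi coordinates}

Where $r_v>0$ we may use coordinates $(t,r)$, with $t=t(u)$ increasing, and a gauge $q\mathsf A=A\,\d t$. Put
\[
\Omega=\frac{2N}{\dot t\,r_v},\qquad b=-\frac{2r_u}{\dot t}=\Omega\mu,\qquad h=\partial_r(rf),\qquad \dot t=\frac{\d t}{\d u}.
\]
Ingoing rays satisfy $\d r/\d t=-b/2$. The equations become
\begin{gather}
(\log\Omega)_r=r|f_r|^2,\quad (rb)_r=w\Omega,\quad Q_r=qr^2\im(\bar ff_r),\quad A_r=-q\Omega Q/r^2,\label{B1}\\
(2\partial_t-b\,\partial_r)h=(b_r+2iA)h-\Omega\cK f,\qquad b_r=\Omega(w-\mu)/r .\label{B2}
\end{gather}
At points where $b=0$, equations \eqref{E5} and \eqref{E6} give
\begin{equation}\label{B3}
\Omega\,\partial_t(r\mu)=2r^2|D_tf|^2,\qquad \partial_tQ=-qr^2\im(\bar fD_tf).
\end{equation}

\section{Self-gravitating black hole bombs}\label{Bombs}

\subsection{The mirror and the data}

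The mirror is the curve $u=v$, on which we impose
\[
r=r_1,\qquad f=0,\qquad\text{where } r_0<r_1<r_+ .
\]
It is a perfect reflector of fixed area, and its interior is not modelled. Along it, $r_u=-r_v$ and $D_uf=-D_vf$, so $Q$ and $\mu$ are constant by \eqref{E5} and \eqref{E6}. We give them their background values
\[
Q=Q_0,\qquad \mu=\eps:=F(r_1).
\]
Differentiating $r(u,u)=r_1$ twice and using \eqref{E4}, we find on the mirror
\begin{equation}\label{M}
r_v(\partial_v-\partial_u)\log N=2r_1|D_vf|^2-2r_{uv},\qquad r_v=\sqrt{\eps N},\quad r_{uv}=-NF'(r_1).
\end{equation}

Let $\delta>0$ be a small constant, fixed in Section \ref{Outer}, and put
\[
r_3=r_+-\delta,\qquad R=r_++\delta .
\]
The data are posed on the outgoing cone $u=0$, parametrised by $r=r_1+v\in[r_1,R]$, in the gauge $\mathsf A_v=0$. They consist of a smooth function $f_0(r)$ that vanishes near $r_1$. The other quantities on the cone are determined by \eqref{B1}.

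The local theory is the usual one for semilinear wave systems in $1+1$ dimensions. The boundary conditions express the $u$-derivatives of $r$, $f$ and $\log N$ in terms of their $v$-derivatives, and the system is solved by iteration along characteristics. Condition \eqref{M} transfers the second constraint in \eqref{E4} to the first. The solution equals the background near the corner, so all compatibility conditions hold. We obtain a maximal smooth development $\cQ$, which is a relatively open past subset of the triangle $0\le u\le v\le R-r_1$. We call these the \emph{original coordinates}.

\begin{lemma}\label{cont}
If $\log N$, $\log r$, $Q$ and $f$ are bounded, in the original coordinates, on a past subset of $\cQ$, then the closure of this subset lies in $\cQ$.
\end{lemma}
\begin{pf}
Integrating \eqref{E1} from $u=0$ bounds $r_v$, and integrating it from the mirror then bounds $r_u$. Hence $\mu$ and $\cK$ are bounded. In the same way, \eqref{E3} bounds $D_vf$ and $D_uf$, and \eqref{E2} with \eqref{M} bounds the first derivatives of $\log N$. Higher derivatives obey linear equations and are bounded inductively. The local existence result then continues the solution.
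\end{pf}

\subsection{Energy and collapse}

\begin{definition}
The energy of the data is $\cE[f_0]=-r_+\,\mu|_{u=0,\,r=r_+}$. It is twice the excess of the Hawking mass of that sphere over its background value.
\end{definition}

\begin{proposition}\label{neg}
There is $\varphi\in C_c^\infty(]r_0,r_3[)$ such that, if $r_1$ lies below the support of $\varphi$, then $\cE[\gamma\varphi]<0$ for all sufficiently small real $\gamma\neq0$.
\end{proposition}
\begin{pf}
By \eqref{E6}, $\cE[f_0]=\int_{r_1}^{r_+}(w_0-w+r^2\mu|f_0'|^2)\,\d r$. Let $W=qQ_0(1/r-1/r_+)$. We integrate the term in $Q-Q_0$ by parts and use \eqref{B1} to get
\[
\cE[\gamma\varphi]=\gamma^2\int r^2\Big(F|\varphi'|^2+m^2|\varphi|^2+2W\im(\bar\varphi\varphi')\Big)\d r+O(\gamma^4).
\]
Take $\varphi=r^{-1}\chi\exp(-i\int W\d r_*)$, with $\chi$ real and $\d r_*=\d r/F$. The integral becomes
\[
\int\Big((\partial_{r_*}\chi)^2+(P-W^2)\chi^2\Big)\d r_*,\qquad P=\frac{FF'}{r}+m^2F .
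\]
This is the potential part of the linear energy of \cite{DNP}, with the electrostatic potential normalised to vanish at $r_+$. As $r_*\to-\infty$, $P-W^2\to-W(r_0)^2<0$. A wide bump $\chi$ supported far to the left therefore makes it negative.
\end{pf}

\begin{theorem}\label{main}
There are constants $\delta,\eps_0,C_0>0$, depending only on $M,Q_0,\Lambda,q,m$, with the following property. Let $r_0<r_1<r_0+\eps_0$, and let the data satisfy
\begin{equation}\label{data}
\cE[f_0]<0,\qquad |\partial_r(rf_0)|\le\delta\ \text{ on }[r_+-\delta,r_++\delta].
\end{equation}
Then:
\begin{enumerate}
\item The world line of the mirror in $\cQ$ has finite proper length.
\item $\cQ$ contains a trapped sphere on which
\begin{equation}\label{close}
r_1<r<r_1+C_0\sqrt\eps,\qquad |Q-Q_0|<C_0\sqrt\eps .
\end{equation}
\item On every outgoing null segment that starts on the mirror and lies in the causal past of the mirror and in $\{r\le r_+-\delta\}$,
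\[
|f|\le C_0\,\eps^{1/4},\qquad |Q-Q_0|+|\mu-F(r)|\le C_0\sqrt\eps .
\]
\end{enumerate}
For each such $r_1$, there are compactly supported data satisfying \eqref{data} that are arbitrarily small in every $C^k$ norm.
\end{theorem}

The last statement follows from Proposition \ref{neg}. No smallness is required of the data on $[r_1,r_+-\delta]$.

\section{Estimates in the absence of collapse}\label{Est}

The constants $c,C>0$ depend only on the fixed parameters and on $\delta$, and $\asymp$ means equality up to such constants. The mirror is taken close enough to $r_0$ in terms of them, so that $\eps$ is small. We shall derive a contradiction from the following hypothesis.
\begin{quote}
{\bf (H)} Either the mirror has infinite proper length, or $\cQ$ contains no trapped sphere satisfying \eqref{close}.
\end{quote}

\subsection{The acceleration of the mirror}

Let $2s$ be the proper time of the mirror, with $0\le s<s_*\le\infty$. We relabel every ray that meets the mirror by the value of $s$ at which it does so. Then $N=1$ and $r_v=-r_u=\sqrt\eps$ on the mirror. Define $\theta$ by $\theta(0)=0$ and $\theta'(s)=\partial_v\log N(s,s)$, so that $\theta'/2$ is the proper acceleration of the mirror. Equation \eqref{M} reads
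\begin{equation}\label{acc}
\sqrt\eps\,\theta'=F'(r_1)+r_1|D_vf|^2 .
\end{equation}
In particular $\theta'\ge c/\sqrt\eps$, and $|D_vf|^2\le C\sqrt\eps\,\theta'$ on the mirror.

\begin{lemma}\label{rap}
For $u<v<s_*$,
\[
\int_u^v\sqrt{\theta'}\le2\Big(\int_u^ve^{\theta}\int_u^ve^{-\theta}\Big)^{1/4}.
\]
\end{lemma}
\begin{pf}
Choose $s\in[u,v]$ such that $\int_u^se^{\theta(s)-\theta}=\int_s^ve^{\theta-\theta(s)}$, and call this number $p$. Then $p^2\le\int_u^ve^\theta\int_u^ve^{-\theta}$. By Cauchy-Schwarz,
\[
\Big(\int_s^v\sqrt{\theta'}\Big)^2\le p\int_s^v\theta'e^{\theta(s)-\theta}\le p .
\]
The integral over $[u,s]$ is treated in the same way.
\end{pf}

\begin{definition}
The outgoing ray $u$ is \emph{early} if there is $\sigma\in\,]u,s_*[$ such that
\begin{equation}\label{early}
e^{-\theta(\sigma)}\le\int_u^\sigma e^{-\theta}.
\end{equation}
\end{definition}
Since $\theta$ is strictly increasing, the early rays form a possibly empty interval $[0,u_e[$.

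\subsection{Estimates from the mirror outwards}

We write $d=r-r_1$. The next result makes no assumption on the size of the data.

\begin{proposition}\label{apriori}
Let $C_0$ be large enough. Let $\Gamma\subset\cQ$ be a compact segment of the outgoing ray $u$, starting on the mirror, on which $r\le r_3$. Assume that
\begin{itemize}
\item[(a)] $\Gamma$ lies in the causal past of the mirror, or
\item[(b)] {\rm(H)} holds and $u$ is early.
\end{itemize}
Then $r_u<0<r_v$ on $\Gamma$ and, along $\Gamma$,
\begin{gather}
|f|\le\int_{r_1}^r|f_r|\,\d r\le C(\eps d)^{1/4},\qquad |Q-Q_0|\le C(\eps d)^{1/2},\label{A1}\\
|\mu-F(r)|\le C\sqrt\eps,\qquad r\mu\le r_1\eps+d .\label{A2}
\end{gather}
If $\Gamma$ ends on $r=r_3$ and $\nu_3$ is the value of $|r_u|$ there, then
\begin{equation}\label{A3}
|r_u|\ge c\,\nu_3\min(d,d^2/\eps)\ \text{ on }\Gamma,\qquad
\nu_3\ge c\,e^{-\theta(u)}\Big/\!\int_u^{s_*}e^{-\theta}.
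\end{equation}
\end{proposition}

\begin{pf}
In case (a), let $\sigma$ be the label of the ingoing ray through the end of $\Gamma$. In case (b), we first suppose that $s_*<\infty$, so that no trapped sphere satisfies \eqref{close}, and we take $\sigma$ from \eqref{early}.

For a point $(u,v)$ of $\Gamma$, called the tip, consider
\[
\Delta=\{(u',v'):\ u\le u'\le\min(v',\sigma),\ v'\le v\}.
\]
The \emph{base} of $\Delta$ consists of the mirror for $v'\le\sigma$ and of the ray $u'=\sigma$ for $v'\geq\sigma$. The second, null, part occurs only in case (b). In this proof we label the ingoing rays beyond $\sigma$ by the affine parameter of the null part, so that $N=1$ on the whole base. We also redefine $\theta(v')=\theta(\sigma)$ for $v'\ge\sigma$. Then $\partial_v\log N=\theta'$ on the whole base.

Let $a(v')$ and $\rho(v')$ be the values of $|D_vf|$ and $r_v$ on the base, and put
\[
\alpha=\int_u^va,\quad S=\iint_\Delta N,\quad X=\int_u^ve^{\theta},\quad Z=\int_u^{\min(v,\sigma)}e^{-\theta},\quad Y=XZ .
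\]
We move the tip along $\Gamma$ away from the mirror. The bootstrap assumptions are that $\Delta\subset\cQ$, that $\alpha\le1$, and that on $\Delta$
\begin{equation}\label{boot}
r_u\le0\le r_v,\qquad |f|+|Q-Q_0|+|\mu-F(r)|\le\eta,
\end{equation}
where $\eta$ is a small constant. They imply $r_1\le r\le r_3$ on $\Delta$. On the null part of the base, $\rho'=-ra^2$ by \eqref{E4}. Hence
\begin{equation}\label{null}
0\le\rho\le\sqrt\eps,\qquad \int_\sigma^va^2\le C\sqrt\eps\quad\text{if }v>\sigma .
\end{equation}

\medskip\noindent\emph{Step 1: the radius.}
Choose $\lambda>0$ such that $\lambda F+F'>0$ on $[r_0,r_3]$. This is possible because $F'(r_0)>0$. For small $\eta$, equation \eqref{E1} gives
\[
-(e^{\lambda r})_{uv}=\lambda e^{\lambda r}N\Big(\lambda\mu+\frac{w-\mu}r\Big)\asymp N .
\]
Integrating from the base, we find at each point $(u',v')$ of $\Delta$
\begin{equation}\label{rr}
r_v\asymp\rho(v')+\int_{u'}^{\min(v',\sigma)}N(\cdot,v'),\qquad
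-r_u\asymp\sqrt\eps+\int_{u'}^{v'}N(u',\cdot).
\end{equation}
In particular $r_v(u',v')\le Cr_v(u,v')$ and $|r_u|(u',v')\le C|r_u|(u',v)$. One more integration gives, at the tip,
\begin{equation}\label{dS}
cS\le d\le C\big(\sqrt\eps\,(v-u)+S\big).
\end{equation}

\medskip\noindent\emph{Step 2: the field.}
Let $\Phi(v')$ be the maximum of $|f|$ on the ingoing segment of $\Delta$ labelled $v'$. We integrate \eqref{E3} from the base and use \eqref{rr}:
\[
|D_vf|(u',v')\le C\big(a(v')+\Phi(v')\,r_v(u',v')\big).
\]
Since $f=0$ on the mirror, it follows that $\Phi(v')\le C\alpha+C\int_u^{v'}\Phi\,r_v(u,\cdot)$. Gronwall's lemma gives $\Phi\le C\alpha$. Using also the second equation in \eqref{E3}, we obtain
\begin{equation}\label{Df}
|D_vf|\le C\big(a(v')+\alpha r_v\big),\qquad |D_uf|\le C\big(a(u')+\alpha|r_u|\big).
\end{equation}
Hence $\int|D_vf|\,\d v'\le C\alpha$ on every outgoing segment of $\Delta$, and $|Q-Q_0|\le C\alpha^2$ by \eqref{E5}. With the two comparisons that follow \eqref{rr}, we also get $\iint_\Delta|D_uf||D_vf|\le C\alpha^2$.

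\medskip\noindent\emph{Step 3: the conformal factor.}
By Step 2 and \eqref{dS}, the right-hand side of \eqref{E2} is bounded in $L^1(\Delta)$. Therefore
\begin{equation}\label{N}
N(u',v')\asymp e^{\theta(v')-\theta(u')}\quad\text{on }\Delta .
\end{equation}
The integral of $e^{\theta(v')-\theta(u')}$ over the rectangle $[u,\min(v,\sigma)]\times[u,v]$ is $Y$. As $\theta$ is non-decreasing, at least half of it comes from $\Delta$. Thus $S\asymp Y$, and $Y\le Cd\le C$.

The mirror part of the base has $v'$-length at most $Y^{1/2}$, by Cauchy-Schwarz. If there is a null part, \eqref{early} bounds its length:
\[
v-\sigma\le e^{-\theta(\sigma)}X\le ZX=Y .
\]
So $v-u\le CY^{1/2}$, and \eqref{dS} yields
\begin{equation}\label{dY}
d\le C\big(\sqrt{\eps Y}+Y\big),\qquad c\min(d,d^2/\eps)\le Y\le Cd .
\end{equation}
We now estimate $\alpha$, by \eqref{acc} and Lemma \ref{rap} on the mirror, and by \eqref{null} on the null part:
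\[
\alpha\le C\eps^{1/4}\big(Y^{1/4}+Y^{1/2}\big)\le C(\eps d)^{1/4}.
\]
With Step 2, this proves \eqref{A1}.

\medskip\noindent\emph{Step 4: the mass.}
On the outgoing ray $u'$, equation \eqref{E6} gives
\[
\partial_v\big(r\mu-rF(r)\big)=(w-w_0)r_v-r^2\frac{|r_u|}{N}|D_vf|^2,\qquad |w-w_0|\le C\alpha^2 .
\]
By \eqref{rr} and \eqref{N}, $|r_u|/N\le Ck$, where
\[
k(v')=e^{-\theta(v')}\Big(\sqrt\eps\,e^{\theta(u')}+\int_{u'}^{v'}e^\theta\Big).
\]
This function satisfies $k'+\theta'k=1$ and $k(u')=\sqrt\eps$. Since $v-u\le C$, both $k$ and $\int\theta'k$ are bounded by $C$. Hence $\int a^2k\le C\sqrt\eps$, by \eqref{acc} and \eqref{null}. The other term of \eqref{Df} contributes $\alpha^2r_v^2|r_u|/N=\alpha^2\mu r_v$, whose integral is at most $C\alpha^2$. This proves $|\mu-F|\le C\sqrt\eps$ on $\Delta$. The second inequality in \eqref{A2} follows from $(r\mu)_v\le wr_v\le r_v$.

\medskip\noindent\emph{Step 5: closing the bootstrap.}
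For small $\eps$ we have improved the bounds on $\alpha$, $f$, $Q$ and $\mu$. Moreover $r_u\le-c\sqrt\eps$ and $r_v\ge c\rho$ by \eqref{rr}.

Suppose that $\rho$ vanishes at some point of the null part. There $0<r-r_1\le\sqrt\eps\,(v-\sigma)\le C\sqrt\eps$ and $|Q-Q_0|\le C\sqrt\eps$. Hence $w>0$, and $(rr_v)_u<0$ by \eqref{E1}. The spheres immediately to the future along the ingoing ray are then trapped. They satisfy \eqref{close} if $C_0$ is large, which is excluded. So $\rho>0$, and all the inequalities in \eqref{boot} are strict.

The ratio $N(u',v')/N(u,v')$ does not depend on the labelling of the ingoing rays, and it is bounded above and below by \eqref{N}. Thus $\log N$ stays bounded on $\Delta$, in the original coordinates, as the tip approaches any point of $\Gamma$. By Lemma \ref{cont}, $\Delta$ remains in $\cQ$. The estimates therefore hold on all of $\Gamma$.

If $s_*=\infty$, we apply case (a) to the part of $\Gamma$ that lies in the past of the mirror. On this part $v-u\le C$, so it is the whole of $\Gamma$. Case (b) thus reduces to case (a).

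Finally, $|r_u|\asymp\sqrt\eps+e^{-\theta(u)}X$ on $\Gamma$. Let an index $3$ denote values at $r=r_3$. Since $X\le X_3$ and $Z\le Z_3$,
\[
|r_u|/\nu_3\ge cX/X_3\ge cY/Y_3,\qquad \nu_3\ge ce^{-\theta(u)}Y_3/Z_3 .
\]
By \eqref{dY}, $Y_3\asymp1$, and \eqref{A3} follows.
\end{pf}

\subsection{Estimates across the cosmological horizon}\label{Outer}

\begin{proposition}\label{global}
Assume {\rm(H)} and the second condition in \eqref{data}. Then every ray $u\in[0,s_*[$ is early and reaches $r=R$ in $\cQ$, with $r_v>0$. In Bondi coordinates normalised by $\Omega=1$ at $r_3$, the solution is defined on $[0,\infty[\,\times[r_1,R]$ and satisfies
\begin{gather}
b(t,r_3)>0>b(t,R),\qquad b_r\le-\kappa/2,\quad \Omega\le2\quad\text{on }[r_3,R],\label{G1}\\
b\ge c\min(d,d^2/\eps)\quad\text{on }[r_1,r_3].\label{G2}
\end{gather}
For all $j\ge0$ and $r'>r_1$, the derivative $\partial_r^jh$ is bounded on $[0,\infty[\,\times[r',R]$.
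\end{proposition}

\begin{pf}
\emph{Step 1: red-shift.}
Consider an initial interval of early rays that reach $R$ with $r_v>0$ and satisfy $|h|\le2\delta$ on $[r_3,R]$. Proposition \ref{apriori} applies to them up to $r_3$. If $\eps$ is small in terms of $\delta$, integrating \eqref{B1} from $r_3$ gives, on $[r_3,R]$,
\[
|f|+|Q-Q_0|+|\Omega-1|+|b-F|+|b_r-F'|=O(\delta^2),\qquad \cK=O(1).
\]
Here the implied constants do not depend on $\delta$. For small $\delta$ we deduce \eqref{G1}.

Ingoing rays traced backwards from $[r_3,R]$ therefore stay in this interval until $t=0$. Along them, \eqref{B2} gives
\[
2\frac{\d|h|}{\d t}\le-\frac\kappa2|h|+O(\delta^2).
\]
Hence $|h|\le\delta$ on $[r_3,R]$ when $\delta$ is small. We fix $\delta$ with these properties. One further smallness condition of the same kind is imposed in Section \ref{Static}.

Estimate \eqref{G2} follows from \eqref{A3}, because $b$ is proportional to $|r_u|$ on each ray and $b(t,r_3)\asymp1$.

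\medskip\noindent\emph{Step 2: derivatives.}
By \eqref{G2}, an ingoing ray traced backwards from $r\ge r'$ reaches $[r_3,R]$ or $t=0$ in a bounded time. The quantities $f$, $\Omega$, $\cK$ and $b_r$ are bounded on $[r_1,R]$, so \eqref{B2} bounds $h$ on $[r',R]$. In the gauge $A(t,r_3)=0$, differentiating \eqref{B2} gives
\[
(2\partial_t-b\partial_r)\partial_r^jh=\big((j+1)b_r+2iA\big)\partial_r^jh+\dots
\]
By \eqref{B1}, the omitted terms are controlled by $h,\dots,\partial_r^{j-1}h$. The same argument bounds $\partial_r^jh$ by induction. These bounds depend on the data and on $r'$, but not on $t$.

\medskip\noindent\emph{Step 3: all early rays reach $R$.}
The assumptions of Step 1 hold at $u=0$. They persist on slightly later rays, since $|h|\le\delta$ and $r_u>0$ at $r=R$. Suppose that they hold for $u<u_0$, with $u_0<u_e$.

The solution is smooth near the compact part $[0,u_0]$ of the mirror. With Step 2, this bounds $h$, and hence $\log\Omega$, on all of $[r_1,R]$. Evaluating $2N=\Omega\dot tr_v$ on the mirror bounds $\log\dot t$. In the original coordinates, \eqref{E1} reads $(2\partial_t-b\partial_r)\log r_v=-b_r$, so $\log r_v$ is bounded. Thus $\log N$ is bounded on the past set $\{u<u_0,\ r\le R\}$. By Lemma \ref{cont}, the assumptions hold at $u_0$. They therefore hold on all early rays.

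\medskip\noindent\emph{Step 4: all rays are early.}
Suppose that $u_e<s_*$. Then $\int_{u_e}^ve^{-\theta}<e^{-\theta(v)}$ for all $v\in\,]u_e,s_*[$. This forces $s_*<\infty$ and $\theta$ to be bounded. Since $\theta'\geq c/\sqrt\eps$, the triangles with tip $(u_e,v)$, $v<s_*$, have
\[
Y\le\int_{u_e}^ve^{\theta-\theta(v)}\le C\sqrt\eps .
\]
Take $u=0$ if $u_e=0$. Otherwise take $u<u_e$ so close to $u_e$ that the same bound holds with $2C$. In both cases the ray $u$ reaches $R$ in $\cQ$.

By case (a) of Proposition \ref{apriori} and \eqref{dY}, we have $d\le C\sqrt\eps$ on the part $v<s_*$ of this ray. The ray therefore crosses the limit of the ingoing rays $v\uparrow s_*$ at a point of $\cQ$ with $r<R$. By \eqref{N}, $\log N$ is bounded on the triangle $u\le u'\le v'<s_*$. Comparing the values of $N$ on the ray $u$ shows that the two labellings have derivatives bounded in terms of each other. So $\log N$ is also bounded in the original coordinates. Lemma \ref{cont} extends the mirror beyond $s_*$, a contradiction.

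\medskip\noindent\emph{Step 5: the Bondi time is unbounded.}
We have $\dot t=2\nu_3/b(t,r_3)$. By \eqref{A3},
\[
\dot t\ge-c\,\frac{\d}{\d u}\log\int_u^{s_*}e^{-\theta}.
\]
The integral is finite and tends to $0$ as $u\to s_*$. Hence $t\to\infty$.
\end{pf}

\section{Late-time behaviour}\label{Late}

In this section we assume (H) and \eqref{data}.

\subsection{Existence of a static limit}

\begin{proposition}\label{limit}
There are $r_\infty\in\,]r_+,R]$ and a time-independent solution of \eqref{B1}--\eqref{B2} on $]r_1,r_\infty]$ with
\[
b(r_\infty)=0,\qquad A(r_\infty)=0,\qquad \Omega(r_\infty)=1 .
\]
It satisfies \eqref{A1}, \eqref{A2} and \eqref{G2} on $]r_1,r_3]$, and $b'\le-\kappa/4$ on $[r_3,r_\infty]$.
\end{proposition}

\begin{pf}
By \eqref{G1}, $\mu(t,\cdot)$ has a unique zero $r_A(t)$ in $[r_3,R]$, and $(r\mu)_r=w\le-c$ there. The condition $\cE[f_0]<0$ means that $r_A(0)>r_+$.

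We rescale $t$ and change the gauge so that $\Omega=1$ and $A=0$ at $r_A(t)$. This multiplies $\Omega$ and $b$ by a factor $1+O(\delta^2)$. By \eqref{B3},
\[
\frac{\d r_A}{\d t}=\frac{2r^2|\partial_tf|^2}{|w|}\Big|_{r=r_A}\ge0 .
\]
Hence $r_A$ increases to a limit $r_\infty>r_+$, and $\partial_tf(t,r_A(t))$ is square integrable in $t$. Using \eqref{B3} again, the time derivatives of $f(t,r_A(t))$ and $Q(t,r_A(t))$ belong to $L^1+L^2$. The oscillations of these two bounded functions on $[t,t+1]$ therefore tend to zero.

Choose $t_n\to\infty$. By Proposition \ref{global}, \eqref{B2} and Ascoli's theorem, a subsequence of the translates by $t_n$ converges locally uniformly, together with the first derivatives of $h$. The limit solves \eqref{B1}--\eqref{B2} on $\mathbb R\times\,]r_1,r_\infty]$ and inherits all the bounds. On $r=r_\infty$, the values of $f$, $Q$, $\Omega$, $b$ and $A$ are independent of $t$.

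It remains to show that the limit is static. Let $[\,\cdot\,]$ denote the difference between the limit and one of its time translates, and put
\[
H(r)=\sup_t|[h](t,r)|,\qquad J(r)=\int_r^{r_\infty}H .
\]
Fix $r'>r_1$ and work on $[r',r_\infty]$. Integrating $h=(rf)_r$ and \eqref{B1} from $r_\infty$ shows that $[f]$, $[Q]$, $[\Omega]$, $[b]$ and $[A]$ are $O(J)$. So are $[b_r]$ and $[\Omega\cK]$, which are algebraic in these quantities. Since $h$ and $h_r$ are bounded, \eqref{B2} gives
\[
(2\partial_t-b\partial_r)[h]=(b_r+2iA)[h]+O(J).
\]
Trace an ingoing ray backwards from $(t,r)$. Along it the radius does not decrease, so $J$ does not increase. After a bounded time the ray stays in $[r_3,r_\infty]$, where $b_r\le-\kappa/4$. Integrating from $t=-\infty$, and using that $[h]$ is bounded, we get $H(r)\le C_{r'}J(r)$. Gronwall's lemma gives $H=0$.
\end{pf}

\subsection{Static solutions do not have negative energy}\label{Static}

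\begin{proposition}\label{virial}
For small $\eps$, the static solution of Proposition \ref{limit} satisfies $F(r_\infty)\ge0$.
\end{proposition}

\begin{pf}
Write $\Omega=e^{-I}$, where $I(r)=\int_r^{r_\infty}r|f'|^2$, and let $I_1=I(r_1+)\in[0,\infty]$. Put
\[
\xi=Q-Q_0,\qquad \zeta=w_0-w=\frac{Q^2-Q_0^2}{r^2}+m^2r^2|f|^2,\qquad \psi(I)=1-(1+I)e^{-I},
\]
with $\psi(\infty)=1$. We have
\begin{equation}\label{psi}
c\min(1,I^2)\le\psi(I)\le I^2/2,\qquad I^2e^{-2I}\le2\psi(I).
\end{equation}
The static form of \eqref{B2} is $(bh)'=-2iAh+\Omega\cK f$. As $A$ and $b$ are real, it implies
\begin{equation}\label{bh}
\Big|\frac{\d}{\d r}|bh|\Big|\le|\Omega\cK f|\le C|f| .
\end{equation}

\medskip\noindent\emph{Step 1: a virial identity.}
In terms of $f$, the equation is
\[
(r^2bf')'=-2iArh+\Omega(m^2r^2+iqQ)f .
\]
Multiply it by $\bar f$, take the real part and integrate over $[x,r_\infty]$. The boundary term at $r_\infty$ vanishes. The one at $x$ tends to zero as $x\downarrow r_1$, because $f\to0$ and $bh$ is bounded by \eqref{bh}. Hence
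\[
\int_x^{r_\infty}\Big(r^2b|f'|^2+\frac2qAQ'+m^2r^2e^{-I}|f|^2\Big)\d r=o(1).
\]
We integrate the first two terms by parts. For the first we use $r|f'|^2=-I'$ and $(rb)'=we^{-I}$. For the second we use $A'=-qe^{-I}Q/r^2$, $A(r_\infty)=0$, $\xi(x)\to0$ and $2Q\xi=Q^2-Q_0^2+\xi^2$. This gives
\[
xb(x)I(x)+\int_x^{r_\infty}e^{-I}\Big(wI+\zeta+\frac{\xi^2}{r^2}\Big)\d r=o(1).
\]
Add the identity $xb(x)+\int_x^{r_\infty}we^{-I}=0$, and substitute $b=\mu e^{-I}$ and $w=w_0-\zeta$:
\[
x\mu(x)\big(1-\psi(I(x))\big)+\int_x^{r_\infty}\Big(w_0\big(1-\psi(I)\big)-\zeta Ie^{-I}+e^{-I}\frac{\xi^2}{r^2}\Big)\d r=o(1).
\]
We subtract this from $r_\infty F(r_\infty)=r_1\eps+\int_{r_1}^{r_\infty}w_0$. By \eqref{A2}, $x\mu(x)\le r_1\eps+o(1)$. In the limit we obtain
\begin{equation}\label{vir}
r_\infty F(r_\infty)\ge r_1\eps\,\psi(I_1)+\int_{r_1}^{r_\infty}\Big(w_0\psi(I)+\zeta Ie^{-I}-\frac{\xi^2}{r^2}\Big)\d r .
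\end{equation}

Fix $r_2\in\,]r_0,r_3[$ such that $w_0\ge c$ on $[r_0,r_2]$, and let $T=\int_{r_1}^{r_\infty}|f'|$. Then $|\xi|+|\zeta|\le CT^2$. By \eqref{psi}, the expression $w_0\psi(I)+\zeta Ie^{-I}$ is at least $-C\zeta^2$ on $]r_1,r_2]$, and at least $-C(I(r_2)^2+\zeta^2)$ on $[r_2,r_\infty]$. Therefore
\begin{equation}\label{vir2}
r_\infty F(r_\infty)\ge r_1\eps\,\psi(I_1)-C\big(T^4+I(r_2)^2\big).
\end{equation}

\medskip\noindent\emph{Step 2: the layer next to the mirror.}
Let $T_\eps=\int_{r_1}^{r_1+\eps}|f'|$. Cauchy-Schwarz gives $T_\eps^2\le C\eps I_1$, and \eqref{A1} gives $T_\eps^2\le C\eps$. By \eqref{psi},
\begin{equation}\label{Te}
T_\eps^4\le C\eps^2\psi(I_1).
\end{equation}
In the layer $0<d\le\eps$ we have $|f|\le T_\eps$ and $0<b\le\mu\le C\eps$. At some point of it, $|f'|\le T_\eps/\eps$, and so $|bh|\le CT_\eps$. With $\Phi(r)=\sup_{]r_1,r]}|f|$, inequality \eqref{bh} then yields
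\[
|bh|(r)\le CT_\eps+C\,d\,\Phi(r).
\]

\medskip\noindent\emph{Step 3: propagation outwards.}
On $[r_1+\eps,r_3]$ we have $b\ge cd$ by \eqref{G2}. Hence $|f'|\le C(T_\eps/d+\Phi)$ there. Gronwall's lemma gives $\Phi(r_3)\le CLT_\eps$, where $L=\log(1/\eps)$.

On $[r_3,r_\infty]$ we have $b\ge\kappa(r_\infty-r)/4$ and $(bh)(r_\infty)=0$. Integrating \eqref{bh} from $r_\infty$, we find on this interval
\[
\sup|h|\le C_*\sup|f|\le C_*'\big(|f(r_3)|+\delta\sup|h|\big),
\]
with $C_*$ and $C_*'$ independent of $\delta$. For small $\delta$, it follows that $\sup|h|+\sup|f|\le CLT_\eps$ there. Altogether,
\[
T\le CLT_\eps,\qquad I(r_2)\le CL^2T_\eps^2 .
\]
We insert these bounds and \eqref{Te} in \eqref{vir2}:
\[
r_\infty F(r_\infty)\ge\big(r_1-C\eps L^4\big)\,\eps\,\psi(I_1).
\]
The right-hand side is non-negative for small $\eps$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
The constants are chosen in the order $\delta$, $C_0$, $\eps_0$. Statement 3 is case (a) of Proposition \ref{apriori}. Suppose that (H) holds. Proposition \ref{limit} gives $r_\infty>r_+$, so that $F(r_\infty)<0$. This contradicts Proposition \ref{virial}. Hence (H) is false, which is statements 1 and 2.
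\end{pf}

\section{Conclusion}

The instability seen in \cite{DNP} for a test field persists in the coupled theory, and for a deep mirror it ends in gravitational collapse. A mirror with squared lapse $\eps$ can avoid being engulfed only if the field stays of size $O(\eps^{1/4})$. Radiation across the cosmological horizon would then drive the field towards a static state of negative energy, and the attraction of the field next to the mirror rules out such states. A trapped sphere thus appears within $O(\sqrt\eps)$ of the mirror, with a charge that differs from the initial one by $O(\sqrt\eps)$. This contrasts with the large extraction seen in simulations of the classical bomb.

The theorem is restricted to spherical symmetry, Dirichlet mirrors and $\Lambda>0$. The constant $\eps_0$ has not been computed, so we make no claim about a particular run in \cite{DNP}. We give no estimate of the collapse time and do not describe the final black hole. Neumann mirrors remain open. So does the asymptotically flat case, where the red-shift is absent and the Coulomb field has long range.

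\end{document}
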